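\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{{\bf 1}}
\newcommand{\cmin}{c_{\rm min}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On Radial Isotropic Position:\\ Nearly Linear Time without Conditioning Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cost of mapping $n$ vectors in $\R^d$ to radial isotropic position. Our main result is a randomized algorithm that does this to accuracy $\eps$ with $\tO(nd^{\omega-1}\eps^{-4})$ real operations, for every feasible input. For constant $\eps$ this is, up to logarithms, the cost of checking the answer by known methods. Earlier bounds were either proportional to the $\ell_\infty$-norm $R$ of the minimizer of Barthe's function, which is unbounded, or larger by a factor of at least $n$.

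We also give two bounds that are polylogarithmic in $1/\eps$. The first, $\tO(nd^{\omega-1}R)$, removes the $(n/\eps)^{o(1)}$ overhead of Jambulapati, Li and Tian. The second, $\tO(n^2d^{\omega-1}+n^3)$, holds for every feasible input. Finally, we find the true order of $R$ for the $(\eta,\delta)$-deep inputs of Artstein-Avidan, Kaplan and Sharir, as $\delta\to0$: the factor $d$ in their estimate should be $\eta^{-1}\log(1+\eta d)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X=\{x_i\}_{i=1}^n$ be unit vectors that span $\R^d$, where $n>d\ge2$, and let $c_1,\ldots,c_n$ be positive weights of sum $d$. We write $\cmin=\min_ic_i$, and $v(S)=\sum_{i\in S}v_i$ for a vector $v$ and a set $S$ of indices.

\begin{definition}
A nonsingular matrix $T$ puts $X$ in \emph{radial $c$-isotropic position} if the vectors $y_i=Tx_i/|Tx_i|$ satisfy $\sum_ic_i\,y_i\otimes y_i=I_d$.
\end{definition}

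The main case is the \emph{uniform} one, $c=\frac dn\one$, in which $T$ is called a Forster transform. The bounds in the abstract refer to this case. Barthe~\cite{Bar} showed that $T$ exists exactly when $c$ lies in the relative interior of the basis polytope $K_X$. By~\cite{CLL}, a positive vector $c$ of sum $d$ belongs to $K_X$ if and only if
\begin{equation}\label{eq:KX}
c(J)\le\rank\{x_i\}_{i\in J}\qquad\text{for all }J\subseteq[n].
\end{equation}
We assume throughout that $c\in K_X$, and allow $c$ to lie on the boundary.

The transformation is found by minimizing a convex function $f$ on $\R^n$. Put
\[
Q(t)=\sum_ie^{t_i}x_i\otimes x_i,\qquad \Phi(t)=\log\det Q(t),\qquad f(t)=\Phi(t)-\iprod ct .
\]
The coordinates of $\tau(t):=\nabla\Phi(t)$ are the \emph{leverage scores} $\tau_i(t)=e^{t_i}x_i^TQ^{-1}(t)x_i$. For every $t$, any $T$ with $T^TT=Q^{-1}(t)$ puts $X$ in radial $\tau(t)$-isotropic position. This suggests the following notion.

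\begin{definition}
A vector $t$ is \emph{$\eps$-accurate} if $|\log(\tau_i(t)/c_i)|\le\eps$ for every $i$.
\end{definition}

For such a $t$ the corresponding $T$ satisfies $e^{-\eps}I_d\preceq\sum_ic_i\,y_i\otimes y_i\preceq e^{\eps}I_d$. Evaluating $\tau(t)$ and $T$ takes $O(nd^{\omega-1})$ operations, where $\omega>2$ is any admissible exponent of matrix multiplication.

\paragraph{Applications.}
Radial isotropy is used in communication complexity~\cite{For}, subspace recovery~\cite{HM}, point location~\cite{KLM} and the learning of halfspaces~\cite{DTK}. In the last two a constant accuracy is enough, but the input may be arbitrarily close to degenerate.

\paragraph{Related work.}
Let $t^*$ denote a minimizer of $f$, when there is one, and let $R\ge2$ be an upper bound on $|t^*|_\infty$. Artstein-Avidan, Kaplan and Sharir~\cite{AKS} analyzed gradient descent on $f$ under the following hypothesis.

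\begin{definition}[\cite{AKS}]
Let $0<\eta,\delta<1$. The vector $c$ is \emph{$(\eta,\delta)$-deep} inside $K_X$ if, for each subspace $E$ of dimension $k\in[1,d-1]$, the vectors $x_i$ within distance $\delta$ of $E$ have total weight at most $(1-\eta)k$.
\end{definition}

Their main theorem reaches $|\tau(t)-c|\le\eps$ in $O(\sqrt nR/\eps)$ accelerated iterations. It also shows that, for deep $c$ and with the normalization $\min_it_i^*=0$,
\begin{equation}\label{eq:AKS}
|t^*|_\infty\le\log\frac1\cmin+(d-1)\log\frac8{\eta\delta^2}.
\end{equation}

Later work went in two directions. Diakonikolas, Tzamos and Kane~\cite{DTK} gave a strongly polynomial algorithm with polynomial dependence on $1/\eps$. Dadush and Ramachandran~\cite{DR} gave one with $O(n^3\log(n/\eps))$ iterations, which amounts to at least about $n^4d^{\omega-1}$ operations. In the other direction, Jambulapati, Li and Tian~\cite{JLT} used Newton's method to obtain the bound
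\begin{equation}\label{eq:JLT}
O\Bigl(nd^{\omega-1}R\,\bigl(nR/(\eps\cmin)\bigr)^{o(1)}\Bigr),
\end{equation}
as well as $\tO(n^2d^{\omega-2}R)$. They also observed that cutting plane methods need $\tO(n^2d^{\omega-1}+n^3)$ operations, where the hidden factor includes $\log R$. No function of $n$ and $d$ bounds $R$, even for three vectors in the plane~\cite{AKS}.

\paragraph{Our results.}
Like~\cite{JLT}, we count operations on real numbers. These are arithmetic operations, comparisons, square roots, $\exp$, $\log$, and drawing a uniform number in $[0,1]$. We take $0<\eps\le1/2$. The notation $\tO$ hides fixed powers of $\log(n/(\eps\cmin))$ and of the logarithm of any parameter, such as $R$, that occurs in the statement. All the algorithms succeed with probability $1-O(1/n)$.

Our main theorem has no hypothesis other than $c\in K_X$.

\begin{thm}\label{thm:main}
An $\eps$-accurate vector can be computed with
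$\tO\bigl(nd^{\omega-1}\eps^{-4}+d^\omega/(\eps\cmin)\bigr)$
operations. In the uniform case this is $\tO(nd^{\omega-1}\eps^{-4})$.
\end{thm}

The next two theorems cover small values of $\eps$. The first one improves~\eqref{eq:JLT} in two ways. It replaces the subpolynomial factor by logarithms, and at moderate accuracy it replaces $R$ by a power of $\log R$.

\begin{thm}\label{thm:R}
If $f$ has a minimizer with $|t^*|_\infty\le R$, then an $\eps$-accurate vector can be computed with $\tO\bigl(nd^{\omega-1}\min\{R,\eps^{-4}\}\bigr)$ operations.
\end{thm}

\begin{thm}\label{thm:exact}
If $m$ is a positive integer and $mc$ is integral, then an $\eps$-accurate vector can be computed with $\tO(md^\omega+n^2d^{\omega-1}+n^3)$ operations. In the uniform case this is $\tO(n^2d^{\omega-1}+n^3)$.
\end{thm}

It is asked in~\cite{AKS} which factors of~\eqref{eq:AKS} are necessary. We determine the coefficient of $\log(1/\delta)$ up to an absolute constant.

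\begin{thm}\label{thm:diam}
If $c$ is $(\eta,\delta)$-deep inside $K_X$, then $f$ has a minimizer, and every minimizer with $\min_it_i^*=0$ satisfies
\begin{equation}\label{eq:diam}
|t^*|_\infty\le R_{\eta,\delta}:=\log\frac1\cmin+\frac4\eta\,\log\Bigl(1+\frac{\eta d}2\Bigr)\log\frac{2d}{\eta\delta^2}.
\end{equation}
Conversely, let $d\ge4$ and $\eta\le1/4$, and let $\delta$ be small enough in terms of $d$ and $\eta$. Then there is an $(\eta,\delta)$-deep input, with $c$ independent of $\delta$, for which
$|t^*|_\infty\ge\frac1{12\eta}\log(1+4\eta d)\log\frac1\delta$.
\end{thm}

Under the hypothesis of~\cite{AKS}, Theorems~\ref{thm:R} and~\ref{thm:diam} give the cost
\[
\tO\Bigl(nd^{\omega-1}\min\{d,1/\eta\}\log\frac2{\eta\delta}\Bigr),
\]
which is polylogarithmic in $1/\eps$. They also save a factor of about $d$ in the smoothed analysis of~\cite{JLT} (Corollary~\ref{cor:smoothed}).

\paragraph{The first technique, using interpolation.}
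In Section~\ref{sec:start} we solve one random polynomial interpolation problem. From its solution we read off a point at polynomial distance from an accurate vector, however degenerate $X$ is. Random determinants are a standard tool in matroid optimization~\cite{Har}, and matching potentials have been extracted from them before~\cite{CGS}. Our use of the Grassmann--Pl\"ucker relation follows the theory of valuated matroids~\cite{DW}.

\paragraph{The second technique, using random smoothing.}
In Section~\ref{sec:smooth} we add exponential noise of width $\sigma$ to $t$. The averaged scores vary slowly, so steps of length about $\sigma$ become safe. Halving $\sigma$ repeatedly, we cover a distance $R$ in about $\log R$ stages. The outline is that of $\eps$-scaling in auction algorithms~\cite{Ber}, and each stage is a damped iteration resembling the one for Lewis weights~\cite{CP}. Together, the two techniques prove Theorem~\ref{thm:main}.

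\paragraph{The third technique, using commutators.}
In Section~\ref{sec:newton} we use the box-constrained Newton method of~\cite{ALOW,CMTV}, which was first applied to $f$ in this way in~\cite{JLT}. The overhead in~\eqref{eq:JLT} comes from sparsifying the Hessian. We avoid it by noting that the required sampling probabilities are squared entries of a few commutators, each of rank at most $2d$.

\paragraph{What remains open.}
One would like the bound $\tO(nd^{\omega-1})$ for all inputs \emph{and} all $\eps$. We obtain it for all inputs with uniform weights when $1/\eps$ is polylogarithmic in $n$, and for all $\eps$ when $R$ is polylogarithmic, but not in general. Also, we do not bound the bit length of intermediate numbers. Theorems~\ref{thm:main} and~\ref{thm:exact} are therefore strongly polynomial only in the sense of the operation count, whereas the algorithm of~\cite{DR} is deterministic and controls bit length as well.

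\section{Leverage scores (a brief summary)}\label{sec:prelim}

We use the following facts, all of which can be found in~\cite{AKS}. For a set $B$ of $d$ indices let $\Delta_B=\det((x_i)_{i\in B})^2$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\det Q(t)=\sum_{|B|=d}\Delta_Be^{t(B)}.
\end{equation}
The scores lie in $(0,1]$, sum to $d$, and satisfy $\tau(t+a\one)=\tau(t)$. Let $U$ be the $n\times d$ matrix with rows $e^{t_i/2}(Tx_i)^T$, where $T^TT=Q^{-1}(t)$. Then $P=P(t)=UU^T$ is an orthogonal projection with diagonal $\tau(t)$. The Hessian $H=H(t)$ of $f$ is the Laplacian of the complete graph with edge weights $P_{ij}^2$:
\begin{equation}\label{eq:H}
h^THv=\sum_{i<j}P_{ij}^2(h_i-h_j)(v_i-v_j),\qquad h^THh=\|(I-P)\diag(h)P\|_F^2 .
\end{equation}
Moreover, $H\preceq\frac12I$. From~\eqref{eq:H}, $\tau_i$ is nonincreasing in $t_j$ for $j\ne i$, and $\partial\log\tau_i/\partial t_i=1-\tau_i\in[0,1]$.

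\begin{lem}\label{lem:level}
Let $t,v\in\R^n$ and $a\in\R$. Then $\tau(t+v)(S)\ge\tau(t)(S)$ for $S=\{i\mid v_i>a\}$, and $\tau(t+v)(S)\le\tau(t)(S)$ for $S=\{i\mid v_i<a\}$.
\end{lem}
\begin{proof}
The derivative of $\tau(t+sv)(S)$ in $s$ is $\one_S^TH(t+sv)v$. In~\eqref{eq:H} all its terms are nonnegative in the first case and nonpositive in the second.
\end{proof}

The next lemma is due to~\cite{JLT}; we include a short proof.

\begin{lem}\label{lem:stable}
If $|v|_\infty\le1$ then $e^{-2}H(t)\preceq H(t+v)\preceq e^2H(t)$.
\end{lem}
\begin{proof}
Put $W=\diag(e^{v_i/2})$, $P=P(t)$ and $P'=P(t+v)$. The matrix $M=WPW^{-1}$ is an oblique projection onto the range of $P'$, so $MP'=P'$ and $(I-P')M=0$. Hence
\[
(I-P')\diag(h)P'=(I-P')(I-M)\diag(h)MP'=(I-P')W\bigl[(I-P)\diag(h)P\bigr]W^{-1}P'.
\]
Since $\|W\|\,\|W^{-1}\|\le e$, the upper bound follows from~\eqref{eq:H}. The lower bound is symmetric.
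\end{proof}

Below, each randomized subroutine is run with failure probability inversely polynomial in the total running time. This costs only logarithmic factors.

\section{Finding a starting point via interpolation}\label{sec:start}

\begin{prop}\label{prop:start}
Let $m\ge1/\cmin$ be an integer. With $\tO((md+n)d^{\omega-1})$ operations one can compute $t^0\in\R^n$ such that, for some $c'$ with $|c'-c|_\infty\le1/m$,
\begin{equation}\label{eq:gap}
\Phi(t^0)-\iprod{c'}{t^0}\le\Phi(s)-\iprod{c'}s+\Gamma\qquad\text{for all }s\in\R^n.
\end{equation}
Here $\Gamma\ge1$ is an explicit quantity, polynomial in $m$ and $n$. If $mc$ is integral then $c'=c$.
\end{prop}

\subsection{The algorithm}

For each $i$ make $\lfloor mc_i\rfloor\ge1$ \emph{mandatory} copies of $x_i$ and one \emph{optional} copy. Number the copies $l=1,\ldots,N$, and let $x_{(l)}$ be the vector of copy $l$. We have $md<N\le md+n$; put $h=N-md$.

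Draw $z_0$, and $z_l,b_l$ for every copy, and $g_l$ for every optional copy, independently and uniformly from $[0,1]$. Set $g_l=0$ for mandatory copies. Find a vector $w(z)$ of $d$ polynomials of degree less than $m$, and a polynomial $u(z)$ of degree less than $h$, such that
\begin{equation}\label{eq:interp}
\iprod{w(z_l)}{x_{(l)}}+g_l\,u(z_l)=b_l,\qquad l=1,\ldots,N.
\end{equation}
Output
\[
t_i^0=-2\log a_i,\qquad\text{where}\qquad a_i=|\iprod{w(z_0)}{x_i}|.
\]

The system~\eqref{eq:interp} is square, and we will see that it is almost surely nonsingular. To solve it we use~\cite[Theorem 1.3]{JNSV}. Given points $z_l$, vectors $E_l\in\R^k$ for $l=1,\ldots,N$, where $k\le N$, and any degree shift, that algorithm computes a shift-minimal basis of the module $\{p\in\R[z]^k\mid\iprod{p(z_l)}{E_l}=0\text{ for all }l\}$ in $\tO(k^{\omega-1}N)$ operations. In particular it finds a nonzero $p$ obeying prescribed degree bounds, if there is one. We take $k=d+2$ and $E_l=(x_{(l)},g_l,b_l)$. The resulting $p$ is a scalar multiple of $(w,u,-1)$, and the cost is as claimed.

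\subsection{The determinants}

For a polynomial $F$ let $\|F\|$ be the largest absolute value of a coefficient.

\begin{lem}\label{lem:anti}
Let $F$ have $V$ variables and degree at most $N$ in each. Let $0<\pi<1$ and $M=(6NV/\pi)^{NV}$. At a uniform random point of $[0,1]^V$, with probability at least $1-\pi$,
\[
M^{-1}\|F\|\le|F|\le M\|F\|.
\]
\end{lem}
\begin{proof}
There are at most $(N+1)^V\le M$ monomials, which gives the upper bound. Put $\gamma=\pi/(2NV)$. A univariate polynomial $p(z)=a\prod_k(z-\zeta_k)$ of degree at most $N$ satisfies $\|p\|\le|a|\prod_k(1+|\zeta_k|)$. If $|\zeta_k|\ge2$ then $|z-\zeta_k|\ge(1+|\zeta_k|)/3$ on $[0,1]$. Otherwise $|z-\zeta_k|\ge\gamma\ge\gamma(1+|\zeta_k|)/3$, except with probability $2\gamma$. Hence $|p(z)|\ge(\gamma/3)^N\|p\|$, except with probability $2N\gamma$.

Now substitute the variables of $F$ one at a time. At each step apply this estimate to the univariate coefficient polynomial that contains the current largest coefficient.
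\end{proof}

We fix $V=3N+2$, $\pi=1/(10n^2)$ and the corresponding $M$, so that $\log M=O(N^2\log N)$.

Regard $z_l,b_l$ and the nonzero $g_l$ as variables, and define the following rows of length $N+1$:
\begin{align*}
r_l&=(x_{(l)},\,z_lx_{(l)},\,\ldots,\,z_l^{m-1}x_{(l)};\ g_l,\,g_lz_l,\,\ldots,\,g_lz_l^{h-1};\ b_l),\\
q_i(z)&=(x_i,\,zx_i,\,\ldots,\,z^{m-1}x_i;\ 0,\ldots,0;\ 0),\\
r_*&=(0,\ldots,0;\ 0,\ldots,0;\ 1).
\end{align*}
Put $D=\det(r_1,\ldots,r_N,r_*)$ and $D_i=\det(r_1,\ldots,r_N,q_i(z_0))$. Then $D$ is the determinant of~\eqref{eq:interp}, and Cramer's rule gives $a_i=|D_i/D|$.

Consider any determinant made of such rows, in which each row of type $q$ has its own variable. Expand it along the $m$ \emph{blocks} of $d$ columns and the remaining $h+1$ single columns. A term of the expansion is an \emph{assignment} of a set $B_k$ of $d$ rows to block $k$, for $k=0,\ldots,m-1$, and of one row to each single column.

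A nonzero term is a monomial times $\pm\prod_k\det B_k$, where $\det B_k$ denotes the determinant of the vectors of $X$ that underlie the rows of $B_k$. The monomial determines the assignment. Indeed, the presence of $b_l$ or $g_l$ tells which kind of column $r_l$ occupies, and the exponent of the $z$-variable of a row tells its position. Thus \emph{there is no cancellation}, and the norm of the determinant is the maximum of $\prod_k|\det B_k|$ over the nonzero terms.

In particular, $\|D\|$ is the maximum of $\prod_k|\det B_k|$ over all families of $m$ disjoint $d$-sets of copies that together contain every mandatory copy. This maximum is positive. By~\eqref{eq:KX}, every set $J$ of mandatory copies has $|J|\le m\rank J$. Also by~\eqref{eq:KX}, for every set $J$ of copies there are at least $m(d-\rank J)$ copies outside the span of $J$. By Edmonds' covering and packing theorems~\cite[Chapter 42]{Sch}, the mandatory copies are independent in the $m$-fold union of the matroid of copies, and this union has rank $md$. So they extend to a union of $m$ disjoint bases.

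Fix a maximizing family $B_0,\ldots,B_{m-1}$. For any $i$ we may put $q_i$ in the place of a mandatory copy of $x_i$ and move that copy to the last column. Hence $\|D_i\|\ge\|D\|>0$.

\begin{lem}\label{lem:exchange}
Let $B$ be one of the sets $B_k$, and write $x_i=\sum_{l\in B}A_{il}x_{(l)}$. If $l\in B$ is a copy of $x_j$, then
$|A_{il}|\,\|D_j\|\le2M^4\|D_i\|$.
\end{lem}
\begin{proof}
Let $[\rho,\rho']$ denote the determinant whose rows are all the $r_{l'}$ with $l'\ne l$, followed by $\rho$ and $\rho'$. Put $q_j=q_j(z_0)$ and $q_i=q_i(z')$, for a new variable $z'$. The three-term Grassmann--Pl\"ucker relation reads
\begin{equation}\label{eq:plucker}
[r_l,q_j]\,[r_*,q_i]=[r_l,r_*]\,[q_j,q_i]+[r_l,q_i]\,[r_*,q_j].
\end{equation}
The determinants $[r_l,q_j]$, $[r_l,r_*]$ and $[r_l,q_i]$ have norms $\|D_j\|$, $\|D\|$ and $\|D_i\|$. In any nonzero term the row $q_j$ lies in a block, where it can be replaced by $r_l$ without changing the absolute value of the coefficient. Therefore
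\[
\|[q_j,q_i]\|\le\|D_i\|\qquad\text{and}\qquad\|[r_*,q_j]\|\le\|D\|.
\]
Putting $q_i$ in the place of $r_l$ in the maximizing family multiplies $|\det B|$ by $|A_{il}|$. Hence $\|[r_*,q_i]\|\ge|A_{il}|\,\|D\|$.

There is a point at which all six determinants satisfy the conclusion of Lemma~\ref{lem:anti}. Evaluating~\eqref{eq:plucker} there gives
$M^{-2}\|D_j\|\,|A_{il}|\,\|D\|\le2M^2\|D\|\,\|D_i\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:start}]
With probability at least $1-1/n$, our random point satisfies the conclusion of Lemma~\ref{lem:anti} for $D,D_1,\ldots,D_n$. Then all the $a_i$ are positive, and Lemma~\ref{lem:exchange} gives $|A_{il}|\,a_j\le2M^6a_i$.

Identify each $B_k$ with its set of $d$ distinct indices in $[n]$. We have shown that every $x_i/a_i$ has coordinates of absolute value at most $2M^6$ in the basis $\{x_j/a_j\}_{j\in B_k}$. In this basis, $Q(t^0)=\sum_i(x_i/a_i)\otimes(x_i/a_i)$ has trace at most $4ndM^{12}$, and so it has determinant at most $(4nM^{12})^d$. With $\Gamma=d\log(4nM^{12})$ we get
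\[
\Phi(t^0)\le\log\Delta_{B_k}+t^0(B_k)+\Gamma .
\]
On the other hand, \eqref{eq:CB} gives $\Phi(s)\ge\log\Delta_{B_k}+s(B_k)$ for all $s$. Averaging both inequalities over $k$ yields~\eqref{eq:gap} with $c'=\frac1m\sum_k\one_{B_k}$.

Each $mc_i'$ equals $\lfloor mc_i\rfloor$ or $\lfloor mc_i\rfloor+1$. If $mc$ is integral then $c'\ge c$, and since the two sums agree, $c'=c$.
\end{proof}

\subsection{The distance to an accurate vector}\label{sec:dist}

Put $\gamma=\eps\cmin/10$ and $\mu=\gamma^2/(2\Gamma)$, and consider the strongly convex function
\begin{equation}\label{eq:G}
G(s)=\Phi(s)-\iprod{c'}s+\tfrac\mu2|s-t^0|^2 .
\end{equation}
By~\eqref{eq:gap}, its minimizer $s^*$ satisfies $\frac\mu2|s^*-t^0|^2\le\Gamma$. Therefore
\begin{equation}\label{eq:sstar}
|s^*-t^0|\le2\Gamma/\gamma\qquad\text{and}\qquad|\tau(s^*)-c'|=\mu|s^*-t^0|\le\gamma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
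Here $c'=c$. We use the cutting plane method of~\cite{JLSW}. It minimizes a convex function over a cube that contains a minimizer, up to a fraction $\alpha$ of the range of the function on the cube, with $O(n\log(n/\alpha))$ oracle calls and $O(n^3\log(n/\alpha))$ further operations.

Apply it to $G$, on the cube of half-side $2\Gamma/\gamma$ about $t^0$, where the range of $G$ is polynomially bounded. We obtain $s$ with $G(s)\le G(s^*)+\gamma^2$. Since $\nabla^2G\preceq I$, we have $|\nabla G(s)|\le\sqrt2\gamma$. Since $\frac\mu2|s-t^0|^2\le\Gamma+\gamma^2\le2\Gamma$, we also have $\mu|s-t^0|\le\sqrt2\gamma$. Thus $|\tau(s)-c|\le3\gamma$, and $s$ is $\eps$-accurate. In the uniform case take $m=n$.
\end{proof}

\section{Computing approximate radial isotropy via random smoothing}\label{sec:smooth}

\begin{prop}\label{prop:smooth}
Suppose we are given $t^0$ and $R\ge2$, and that some $\alpha$-accurate vector $t^*$, with $\alpha\le1/2$, satisfies $|t^*-t^0|_\infty\le R$. Then an $(\alpha+\eps)$-accurate vector can be computed with $\tO(\eps^{-4})$ evaluations of $\tau$, and $\tO(n)$ further operations per evaluation. The dependence on $R$ is polylogarithmic.
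\end{prop}

\subsection{Smoothed scores}

Let $\xi\in\R^n$ have independent exponential coordinates of mean $1$. A \emph{score map of width $\sigma$} is a map $p(t)=\E\,\tau(t+\zeta)$ of one of two kinds. Either $\zeta=\sigma\xi$, or else $\zeta=0$ and $\sigma=1$, in which case $p=\tau$.

\begin{lem}\label{lem:lip}
Let $p$ be a score map of width $\sigma$, and let $t,v\in\R^n$.
\begin{itemize}
\item[(a)] $|\log p_i(t+v)-\log p_i(t)|\le2|v|_\infty/\sigma$ for all $i$.
\item[(b)] If $v_i=\max_jv_j$ then $p_i(t+v)\ge p_i(t)$. If $v_i=\min_jv_j$ then $p_i(t+v)\le p_i(t)$.
\end{itemize}
\end{lem}
\begin{proof}
Like $\tau_i$, the function $p_i$ is invariant under translation by multiples of $\one$, and nonincreasing in $t_j$ for $j\ne i$. This gives (b). It also gives $p_i(t+v)\le p_i(t+ae_i)$, where $a=v_i-\min_jv_j\in[0,2|v|_\infty]$.

Now $p_i(t+ae_i)\le e^{a/\sigma}p_i(t)$. For $p=\tau$ this holds because $\partial\log\tau_i/\partial t_i\le1$. For $\zeta=\sigma\xi$ it holds because the density of $\sigma\xi_i+a$ is at most $e^{a/\sigma}$ times the density of $\sigma\xi_i$. Exchanging the roles of $t$ and $t+v$ completes the proof of (a).
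\end{proof}

Averaging samples of $\tau(t+\sigma\xi)$ would be too slow, since for large $\sigma$ the $i$th coordinate behaves like an indicator of mean $p_i$. The following estimator has bounded relative variance.

\begin{lem}\label{lem:estimate}
Let $0<\beta\le1$, $\sigma\ge64/\beta$ and $\zeta=\sigma\xi$. With $\tO(\beta^{-2})$ evaluations of $\tau$ one can estimate all the numbers $\log p_i(t)$ to within $\beta/8$.
\end{lem}
\begin{proof}
By~\eqref{eq:CB} we can write $\tau_i(s)=1/(1+e^{\theta_i(s)-s_i})$, where $\theta_i(s)\in[-\infty,\infty)$ does not depend on $s_i$. The function $\theta_i$ is nondecreasing in every coordinate, and $\theta_i(s+a\one)=\theta_i(s)+a$. Put
\[
Y(\xi)=\exp\bigl((t_i-\theta_i(t+\sigma\xi))/\sigma\bigr),\qquad Z=\min\{1,Y(\xi)\}.
\]
A single evaluation of $\tau(t+\sigma\xi)$ yields a sample of $Z$ for every $i$.

\emph{The mean.} Let $\Lambda$ be an independent standard logistic variable, so that $\tau_i(s)=\Pr[s_i+\Lambda\ge\theta_i(s)]$. Integrating over $\xi_i$ first, we get $p_i(t)=\E\min\{1,Ye^{\Lambda/\sigma}\}$. Hence $p_i(t)/\E Z$ lies between $\E e^{-|\Lambda|/\sigma}$ and $\E e^{|\Lambda|/\sigma}$. From $\Pr[|\Lambda|>s]\le2e^{-s}$, these are at least $e^{-2/\sigma}$ and at most $1+2/(\sigma-1)$, respectively. So $|\log(p_i(t)/\E Z)|\le4/\sigma\le\beta/16$.

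\emph{The tail.} Let $\xi^*$ be the coordinatewise maximum of $k$ independent copies of $\xi$. Since $\Pr[\xi_j^*>s]\le\min\{1,ke^{-s}\}$, the vector $\xi^*$ is stochastically dominated by $\xi+(\log k)\one$. The function $Y$ is nonincreasing, and $Y(\xi+(\log k)\one)=Y(\xi)/k$. Therefore, for every $y>0$,
\[
\Pr[Y(\xi)>ky]\le\Pr[Y(\xi^*)>y]\le\Pr[Y(\xi)>y]^k .
\]
Take $y=2\E Z$. If $ky\ge1$ then $\Pr[Z>ky]=0$. Otherwise $\Pr[Y>y]=\Pr[Z>y]\le1/2$. In both cases $\Pr[Z>2k\,\E Z]\le2^{-k}$.

So $Z/\E Z$ is subexponential with an absolute constant. By Bernstein's inequality, the mean of $\tO(\beta^{-2})$ samples is within a factor $e^{\beta/16}$ of $\E Z$, for all $i$ at once.
\end{proof}

\subsection{A single stage}

The next lemma passes from one way of perturbing $t$ to another. The random vector $y$ in it is used only in the analysis.

\begin{lem}\label{lem:stage}
Let $p$ be a score map of width $\sigma$. Let $0<\beta\le1$, $g\ge1$ and $\pi=\beta\cmin/(10d)$, and let $t^0$ be given. Suppose that there is a random vector $y$ with the following properties.
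\begin{itemize}
\item[(i)] $q=\E\,\tau(y)$ satisfies $|\log(q_i/c_i)|\le\alpha\le1$ for all $i$.
\item[(ii)] With probability at least $1-\pi$, both $|y-t^0|_\infty\le g\sigma$ and $|\zeta|_\infty\le g\sigma$.
\end{itemize}
Then one can find $t$ with $|\log(p_i(t)/c_i)|\le\alpha+4\beta$ for all $i$, using $\tO(g\beta^{-2})$ estimates of $\log p$, each with error at most $\beta/8$.
\end{lem}
\begin{proof}
Put $k=\lceil\beta^{-1}\log(10d/\cmin)\rceil$ and $\lambda=\beta/(4gk)$. Define the \emph{residual}
\[
r_i(t)=\log\frac{c_i}{p_i(t)}-\lambda\,\frac{t_i-t_i^0}\sigma .
\]
On the event in (ii), Lemma~\ref{lem:lip}(a) for $\tau$ gives $\tau_i(t^0+\zeta)\ge e^{-4g\sigma}\tau_i(y)$. Hence $1\ge p_i(t^0)\ge e^{-4g\sigma}(q_i-\pi)\ge e^{-4g\sigma}c_i/4$, and so $|r(t^0)|_\infty\le\rho_0:=4g\sigma+\log(4/\cmin)$.

\emph{Reducing the residual.} Start with $t=t^0$ and $\rho=\rho_0$. While $\rho>\beta$, put $s=\rho/8$ and estimate $r(t)$. Add $\sigma s$ to $t_i$ if the estimate of $r_i$ is positive, and subtract $\sigma s$ otherwise. Then multiply $\rho$ by $1-\lambda/8$.

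We claim that $|r(t)|_\infty\le\rho$ remains true. By Lemma~\ref{lem:lip}(a), a step changes each $r_i$ by at most $3s$. So if $|r_i|\le s$, the new value is at most $\rho/2$ in absolute value. If $r_i>s$, then its estimate is positive and $t_i$ makes the largest move. By Lemma~\ref{lem:lip}(b), $p_i$ does not decrease, so the new residual lies in $[-2s,\rho-\lambda s]$. The case $r_i<-s$ is symmetric. This proves the claim. After $O(\lambda^{-1}\log(\rho_0/\beta))=\tO(g\beta^{-2})$ steps we have $|r(t)|_\infty\le\beta$.

\emph{Bounding the displacement.} Fix this final $t$, and put $w=(t-t^0)/\sigma$ and $a_0=(\alpha+2\beta)/\lambda$. We have
\begin{equation}\label{eq:pq}
|\log(p_i(t)/q_i)+\lambda w_i|\le\alpha+\beta .
\end{equation}
For $a\ge a_0$ let $S_a=\{i\mid w_i>a\}$. By~\eqref{eq:pq}, $p_i(t)\le e^{-\beta}q_i$ on $S_a$.

On the event in (ii), the vector $v=(t+\zeta-y)/\sigma$ satisfies $|v-w|_\infty\le2g$. So the set $S=\{i\mid v_i>a+2g\}$ satisfies $S_{a+4g}\subseteq S\subseteq S_a$, and Lemma~\ref{lem:level} gives
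\[
\tau(y)(S_{a+4g})\le\tau(y)(S)\le\tau(t+\zeta)(S)\le\tau(t+\zeta)(S_a).
\]
Taking expectations, we obtain
\[
q(S_{a+4g})\le p(t)(S_a)+d\pi\le e^{-\beta}q(S_a)+d\pi .
\]
Applying this $k$ times gives $q(S_{a_0+4gk})\le de^{-\beta k}+2d\pi/\beta\le0.3\,\cmin$. But every $q_i$ is at least $\cmin/e$, so $S_{a_0+4gk}$ is empty.

On $S_a'=\{i\mid w_i<-a\}$ we have $q_i\le e^{-\beta}p_i(t)$. The second half of Lemma~\ref{lem:level} gives, in the same way,
\[
p(t)(S'_{a+4g})\le q(S'_a)+d\pi\le e^{-\beta}p(t)(S_a')+d\pi .
\]
Since $p_i(t)\ge\cmin/e$ on these sets, $S'_{a_0+4gk}$ is empty too. Thus $|w|_\infty\le a_0+4gk$, and
\[
|\log(p_i(t)/c_i)|\le\lambda|w|_\infty+\beta\le\alpha+4\beta .\qedhere
\]
\end{proof}

\subsection{Putting the stages together}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Put $J=\lceil\log_2R\rceil$, $\beta=\eps/(4(J+2))$, and $\sigma_j=2^{J-j}\cdot64/\beta$ for $j=0,\ldots,J$. Let $\pi$ be as in Lemma~\ref{lem:stage}, and recall that $\Pr[|\xi|_\infty>s]\le ne^{-s}$.

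Stage $j$, for $j=0,\ldots,J$, applies Lemma~\ref{lem:stage} with $\zeta=\sigma_j\xi$ and $g=2\log(2n/\pi)$. It starts at $t^j$ and outputs $t^{j+1}$. In stage $0$ the hypotheses hold with $y=t^*$, because $R\le\sigma_0$. In stage $j\ge1$ they hold with $y=t^j+\sigma_{j-1}\xi$, by the guarantee of the preceding stage. By Lemma~\ref{lem:estimate}, each of these stages uses $\tO(\beta^{-4})$ evaluations of $\tau$.

A last stage applies Lemma~\ref{lem:stage} with $p=\tau$, starting at $t^{J+1}$, with $y=t^{J+1}+\sigma_J\xi$ and $g=\sigma_J\log(n/\pi)=\tO(1/\beta)$. It uses $\tO(\beta^{-3})$ evaluations. Each of the $J+2$ stages adds $4\beta$ to the error, for a total of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:start} with $m=\lceil10/(\eps\cmin)\rceil$. By~\eqref{eq:sstar}, the vector $s^*$ satisfies $|\tau_i(s^*)-c_i|\le\eps\cmin/5$ for all $i$, so it is $(\eps/2)$-accurate. Its distance from $t^0$ is at most $R=20\Gamma/(\eps\cmin)$, which is polynomial in $n/(\eps\cmin)$. Now apply Proposition~\ref{prop:smooth} with $\eps/2$ in place of $\eps$.
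\end{proof}

\section{High accuracy via Newton's method}\label{sec:newton}

\subsection{Sparsifying the Hessian}

We combine sampling by effective resistances~\cite{SS} with the halving of a ridge term~\cite{KLMMS}. The new point is how to draw the samples without looking at the $\binom n2$ edges. For that we first need a batched version of tree-based sampling, which is known from determinantal processes~\cite{GKMV}.

\begin{lem}\label{lem:sample}
Let $Y,Z$ be $n\times2d$ matrices and $C=YZ^T$. With $\tO((n+s)d^{\omega-1})$ operations one can compute $\|C\|_F$ and, if $C\ne0$, draw $s$ independent pairs $(i,j)$ with probabilities proportional to $C_{ij}^2$.
\end{lem}
\begin{proof}
Split the rows of $Z$ into groups of at most $d$, and make these groups the $\lceil n/d\rceil$ leaves of a balanced binary tree. At each node $\nu$ store the Gram matrix $G_\nu=Z_\nu^TZ_\nu$ of the rows below $\nu$. If $Y_i$ is the $i$th row of $Y$, then $Y_iG_\nu Y_i^T$ is the sum of $C_{ij}^2$ over all $j$ below $\nu$.

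Compute these sums at the root, for all $i$, and draw the $s$ row indices accordingly. Then move the samples down the tree, level by level, choosing each child with probability proportional to its sum. At a leaf, compute the entries themselves and choose $j$.

The $s_\nu$ samples at a node $\nu$ are handled together by $O(1+s_\nu/d)$ products of $d\times d$ matrices. So each level costs $O((n+s)d^{\omega-1})$, and so does building the tree.
\end{proof}

\begin{lem}\label{lem:sparse}
Given $t$ and $0<\lambda\le1$, one can compute with $\tO(nd^{\omega-1})$ operations a graph Laplacian $L$ with $\tO(n)$ edges such that, for $H=H(t)$,
\begin{equation}\label{eq:sparse}
\tfrac12(H+\lambda I)\preceq L+\lambda I\preceq\tfrac32(H+\lambda I).
\end{equation}
The dependence on $1/\lambda$ is polylogarithmic.
\end{lem}
\begin{proof}
Since $H\preceq\frac12I$, the choice $L=0$ works for $\lambda\ge1$. It therefore suffices to pass from a solution $L'$ for $2\lambda$ to a solution for $\lambda$. The matrix $A=L'+2\lambda I$ satisfies $\frac12(H+\lambda I)\preceq A\preceq3(H+\lambda I)$.

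Write $b_{ij}=e_i-e_j$. The matrix $A$ is the Laplacian of a sparse graph with one extra, grounded vertex. So the resistance sketch of~\cite{SS} gives, in $\tO(n)$ operations, vectors $q^1,\ldots,q^k\in\R^n$, with $k=\tO(1)$, such that
\[
r_{ij}:=\sum_a(q^a_i-q^a_j)^2
\]
is within a factor $2$ of $b_{ij}^TA^{-1}b_{ij}$ for all $i\ne j$. Hence $\rho_{ij}/6\le r_{ij}\le4\rho_{ij}$, where $\rho_{ij}=b_{ij}^T(H+\lambda I)^{-1}b_{ij}$.

If $H=0$ there is nothing to do. Otherwise let $p_{ij}$ be the distribution on edges proportional to $P_{ij}^2r_{ij}$. Since $\sum_{i<j}P_{ij}^2\rho_{ij}=\tr((H+\lambda I)^{-1}H)\le n$, we have $p_{ij}\ge P_{ij}^2\rho_{ij}/(24n)$.

Form $L$ from $s$ independent samples of this distribution, giving a sampled edge the weight $P_{ij}^2/(sp_{ij})$. Then $\E L=H$, and each sample contributes a matrix that is at most $(24n/s)(H+\lambda I)$. By the matrix Bernstein inequality~\cite{Tro}, $s=\tO(n)$ samples suffice for~\eqref{eq:sparse}.

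It remains to draw the samples. Put $W_a=\diag(q^a)$ and consider the commutator
\[
C^a=W_aP-PW_a=[\,W_aU,\ -U\,]\,[\,U,\ W_aU\,]^T .
\]
Its entries are $(q_i^a-q_j^a)P_{ij}$, so $P_{ij}^2r_{ij}=\sum_a(C^a_{ij})^2$. We choose $a$ with probability proportional to $\|C^a\|_F^2$, and then $(i,j)$ by Lemma~\ref{lem:sample}. The weight of a sampled edge is computed in $O(d+k)$ operations.
\end{proof}

\subsection{The iteration}

We use the following oracle of Cohen, M\k{a}dry, Tsipras and Vladu~\cite[Definition 3.3 and Section 5]{CMTV}. Let $A$ be symmetric and diagonally dominant, with nonpositive off-diagonal entries, and let $\psi(z)=\frac12z^TAz+\iprod bz$. In time nearly linear in the number of nonzero entries of $A$, the oracle returns $z$ with $|z|_\infty\le k=O(\log n)$ and $\psi(z)\le\frac12\min_{|z'|_\infty\le1}\psi(z')$.

\begin{prop}\label{prop:newton}
Suppose we are given $t^0$ and $R\ge2$, and that $f$ has a minimizer $t^*$ with $|t^*-t^0|_\infty\le R$. Then an $\eps$-accurate vector can be computed with $\tO(nd^{\omega-1}R)$ operations.
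\end{prop}
\begin{proof}
The analysis follows~\cite{CMTV}. Put $\mu=(\eps\cmin)^2/(12n)$ and
\[
F(t)=f(t)+\mu\sum_i\varphi(t_i-t_i^0),\qquad\text{where}\qquad\varphi(s)=(s/R)^2+e^{-R}\cosh s .
\]
Then $\nabla^2F=H+\Lambda$, where $\Lambda$ is diagonal and $\Lambda\succeq\lambda I$ for $\lambda=2\mu/R^2$. By Lemma~\ref{lem:stable}, $\nabla^2F$ changes by a factor of at most $e^2$ along any step $v$ with $|v|_\infty\le1$.

Since $|\nabla f|_1\le2d$, we have $F(t^0)-f(t^*)\le2dR+n\mu$. As $\varphi(s)\ge e^{|s|-R}/2$, every $t$ with $F(t)\le F(t^0)$ satisfies
\[
|t-t^0|_\infty\le R':=R+\log(4dR/\mu+2n).
\]

At such a point $t$, apply Lemma~\ref{lem:sparse} and put $A=L+\Lambda$, so that $\frac12\nabla^2F\preceq A\preceq\frac32\nabla^2F$. For $|v|_\infty\le1$, Taylor's formula gives
\[
\iprod{\nabla F(t)}v+\frac{v^TAv}{3e^2}\le F(t+v)-F(t)\le\psi(v):=\iprod{\nabla F(t)}v+e^2v^TAv .
\]
The oracle, applied to $z\mapsto\psi(z/k)$, yields $v$ with $|v|_\infty\le1$ and $\psi(v)\le\frac12\min_{|v'|_\infty\le1/k}\psi(v')$. We move to $t+v$.

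To bound the progress, let $\hat t$ minimize $F$, and put $u=(\hat t-t)/(2R')$ and $\theta=\min\{1/k,1/(3e^4)\}$. Then $|u|_\infty\le1$, and by the lower Taylor bound and convexity,
\[
\psi(\theta u)\le\theta\bigl(F(t+u)-F(t)\bigr)\le-\frac\theta{2R'}\bigl(F(t)-F(\hat t)\bigr).
\]
So each step multiplies $F(t)-F(\hat t)$ by at most $1-\theta/(4R')$. After $\tO(R)$ steps this difference is at most $n\mu$.

Finally, $F(\hat t)\le F(t^*)\le f(t^*)+2n\mu$, so $f(t)-f(t^*)\le3n\mu$. Since $H\preceq\frac12I$, we get $|\tau(t)-c|^2\le f(t)-f(t^*)\le(\eps\cmin/2)^2$. Hence $t$ is $\eps$-accurate.
\end{proof}

Theorem~\ref{thm:R} follows from Propositions~\ref{prop:smooth} and~\ref{prop:newton} with $t^0=0$. Since the output can be checked, $R$ need not be known, and one may try $R=2,4,8,\ldots$ in turn.

\section{Bounding $|t^*|_\infty$}\label{sec:diam}

\subsection{An improved upper bound}

If $c$ is deep, then~\eqref{eq:KX} is strict for every nonempty $J\ne[n]$. So $c$ lies in the relative interior of $K_X$, and a minimizer $t^*$ exists. Let $T=Q^{-1/2}(t^*)$ have eigenvalues $\lambda_1\le\cdots\le\lambda_d$. Let $E_j$ be the span of the first $j$ eigenvectors, and let $\Pi_j$ be the orthogonal projection onto $E_j$. The argument of~\cite{AKS} compares $\lambda_{k+1}$ with $\lambda_k$. We compare it with an eigenvalue about $\eta k/2$ places further down, at nearly the same price.

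Let $1\le j\le k\le d-1$. If $x_i$ is at distance more than $\delta$ from $E_k$, then $|Tx_i|\ge\delta\lambda_{k+1}$, whereas $|\Pi_jTx_i|\le\lambda_j$. The remaining vectors have total weight at most $(1-\eta)k$. Radial isotropy therefore gives
\[
j=\sum_ic_i|\Pi_jy_i|^2\le(1-\eta)k+d\Bigl(\frac{\lambda_j}{\delta\lambda_{k+1}}\Bigr)^2 .
\]
For $j=\lceil(1-\eta/2)k\rceil$ this implies $(\lambda_{k+1}/\lambda_j)^2\le2d/(\eta\delta^2)$.

Start at $k=d-1$, and replace $k$ by $k'=j-1$ until $0$ is reached. We have both $k'\le k-1$ and $k'\le(1-\eta/2)k$. Averaging these two inequalities gives
\[
k'+2/\eta\le(1-\eta/4)(k+2/\eta).
\]
So there are at most $\frac4\eta\log(1+\eta d/2)$ steps, and $\log(\lambda_d^2/\lambda_1^2)$ is at most the second term of~\eqref{eq:diam}. Since $e^{t_i^*}=c_i/|Tx_i|^2$ lies in $[\cmin/\lambda_d^2,\,1/\lambda_1^2]$, the bound~\eqref{eq:diam} follows. \qed

\subsection{A matching construction}

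Fix $d\ge4$ and $\eta\le1/4$. Below, $C$ and the implied constants depend only on $d$ and $\eta$, and $C$ may change from line to line. Put $k_1=1$ and
\[
k_a=\min\{d,\ \lfloor k_{a-1}/(1-2\eta)\rfloor+1\},
\]
and stop at the first $m$ with $k_m=d$. Since $k_2\le3$, we have $m\ge3$. Since $k_a\le(1+4\eta)k_{a-1}+1$, we have $(1+4\eta)^m\ge1+4\eta d$. Hence
\begin{equation}\label{eq:levels}
m-2\ge\frac m3\ge\frac{\log(1+4\eta d)}{12\eta}.
\end{equation}

Put $M_0=0$, $M_a=(1-2\eta)k_a$ for $1\le a<m$, and $M_m=d$. Then $M_a>k_{a-1}$ for $a\ge2$. Choose $0<\gamma\le\eta$ with $M_a\ge k_{a-1}+2\gamma$ for all $a\ge2$, and an integer $G\ge d^2/\gamma$. Let $F_a$ be the span of the first $k_a$ coordinate vectors.

Group $a$ consists of $G$ fixed generic vectors $z\in F_a$, each of weight $(M_a-M_{a-1})/G$. For $a\ge2$ write $z=z'+z''$, with $z'\in F_{a-1}$ and $z''\perp F_{a-1}$, and replace $z$ by $z'+sz''$, for a small $s>0$. Then normalize all the vectors. Note that any set with at most $d$ vectors from each group has weight at most $\gamma$.

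\emph{The input is deep.} Any $k_a$ vectors of group $a$ form a matrix whose least singular value is at least $s/C$. So, for $s$ a suitable constant multiple of $\delta$, they cannot all lie within distance $\delta$ of a subspace of dimension less than $k_a$. Now let $\dim E=k\in[1,d-1]$. The groups with $k_a\le k$ have total weight at most $(1-2\eta)k$. The other groups place weight at most $\gamma\le\eta k$ within distance $\delta$ of $E$. Hence $c$ is $(\eta,\delta)$-deep.

\emph{The minimizer is large.} Let $T=Q^{-1/2}(t^*)$, and let $\alpha_a$ be the norm of $T$ restricted to $F_a$. Fix $a\ge2$ and put $\rho=s\alpha_a/\alpha_{a-1}$. Any $k_{a-1}$ of the vectors $z'$ of group $a$ form a basis of $F_{a-1}$. So all but at most $d$ of them satisfy $|Tz'|\ge\alpha_{a-1}/C$. Also $|T(sz'')|\le C\rho\,\alpha_{a-1}$.

If $\rho$ is small, the corresponding unit vectors $y_i$ therefore lie within distance $O(\rho)$ of $TF_{a-1}$. The $y_i$ of the earlier groups lie in this subspace. Taking the trace of $\sum_ic_i\,y_i\otimes y_i=I_d$ over $TF_{a-1}$ gives
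\[
k_{a-1}\ge(M_a-\gamma)(1-O(\rho^2))\ge(k_{a-1}+\gamma)(1-O(\rho^2)).
\]
It follows that $\rho\ge1/C$, and so $\alpha_{m-1}/\alpha_1\ge(Cs)^{-(m-2)}$.

Every unit vector of $F_{m-1}$ is a combination, with bounded coefficients, of the original vectors $z$ of group $m$. The parts $z''$ cancel in this combination, so it remains valid after they are multiplied by $s$. Hence some $x_i$ in group $m$ has $|Tx_i|\ge\alpha_{m-1}/C$. On the other hand, $|Tx_j|=\alpha_1$ in group $1$. From $e^{t_i^*}=c_i/|Tx_i|^2$ we conclude that
\[
t_j^*-t_i^*\ge2(m-2)\log(1/\delta)-C .
\]
For small $\delta$, this and~\eqref{eq:levels} complete the proof of Theorem~\ref{thm:diam}. \qed

\subsection{Two consequences}

For the following model, the bound of~\cite{JLT} is $|t^*|_\infty=O(d\log(1/\sigma))$. It is also obtained by verifying deepness.

\begin{cor}\label{cor:smoothed}
Fix a constant $C>1$, and let $n\ge Cd$, $c=\frac dn\one$ and $0<\sigma\le1/n$. Let $x_i=a_i/|a_i|$, where the $a_i$ arise from arbitrary unit vectors by adding independent $N(0,\sigma^2I_d)$ noise. With probability $1-O(1/n)$ we have $|t^*|_\infty=O(\log d\,\log(1/\sigma))$, and then an $\eps$-accurate vector can be computed with $\tO(nd^{\omega-1}\log(1/\sigma))$ operations.
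\end{cor}
\begin{proof}
Put $\eta=1-C^{-1/2}$ and $\delta=\sigma(2n)^{-3/\eta}/(2d)$. With probability $1-O(1/n)$, all $|a_i|\le2$. Suppose that this holds and that $c$ is not $(\eta,\delta)$-deep. Then, for some $k\in[1,d-1]$, there are $m=\lfloor\sqrt Ck\rfloor+1$ vectors $x_i$ within distance $\delta$ of a $k$-dimensional subspace.

Project them to this subspace, and choose among the projections a basis $J$ of their span with maximum volume. Every projection has coordinates of absolute value at most $1$ in this basis. So at least $m-k\ge\eta m$ of the $a_i$ with $i\notin J$ lie within distance $2d\delta$ of ${\rm span}\{a_j\}_{j\in J}$.

For fixed index sets this has probability at most $(2d\delta/\sigma)^{\eta m}=(2n)^{-3m}$, and there are at most $(2n)^m$ choices of the index sets. Summing over $k$ shows that $c$ is $(\eta,\delta)$-deep with probability $1-O(1/n)$. Now apply Theorems~\ref{thm:diam} and~\ref{thm:R}.
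\end{proof}

Deepness is not invariant under linear maps. However, it is enough for it to hold in some unknown coordinate system.

\begin{cor}
Suppose that, for some nonsingular matrix $A$, the vector $c$ is $(\eta,\delta)$-deep for the set $\{Ax_i/|Ax_i|\}$. Then an $\eps$-accurate vector for $X$ can be computed with $\tO\bigl(nd^{\omega-1}(\eta^{-4}+R_{\eta,\delta})+d^\omega/(\eta\cmin)\bigr)$ operations.
\end{cor}
\begin{proof}
Compute an $(\eta/4)$-accurate vector $t^0$ by Theorem~\ref{thm:main}. Then $\tau(t^0)$ is $(\eta/2,\delta)$-deep for the transformed set, and its coordinates are at least $\cmin/2$. Passing to the transformed set only translates the argument of $\tau$ by a fixed vector. Applying~\eqref{eq:diam} to both $c$ and $\tau(t^0)$, we find a minimizer of $f$ within $\ell_\infty$-distance $O(R_{\eta,\delta})$ of $t^0$. Now apply Proposition~\ref{prop:newton}.
\end{proof}

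\end{document}
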